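\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainlemma}{Lemma~\ref{main:lemma}}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\title[A telescoping proof of the variational mean ergodic theorem]{A telescoping
proof of the variational mean ergodic theorem for uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A_n$ be the ergodic averages of a linear operator $T$ on a $p$-uniformly convex
Banach space, where $p \geq 2$. Avigad and Rute showed that if $T$ is power bounded
from above and below, then $\sum_k \|A_{t_{k+1}} x - A_{t_k} x\|^p \leq C \|x\|^p$
along every increasing sequence $(t_k)$. We give a short proof from the triangle
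inequality and the definition of uniform convexity. Each term is bounded by the
corresponding drop in a single monotone sequence of real numbers, so the sum
telescopes. The constant is explicit, and the argument also covers all nonexpansive
operators, which answers a question of Avigad and Rute.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Let $p \geq 2$ and $K > 0$. A Banach space $\BB$ is \emph{$p$-uniformly convex with
modulus $K\varepsilon^p$} if, for each $\varepsilon \in (0,2]$, any two vectors $u, v$
in its closed unit ball with $\|u - v\| \geq \varepsilon$ satisfy
$\|(u+v)/2\| \leq 1 - K\varepsilon^p$. For example, a Hilbert space has modulus
$\varepsilon^2/8$, and $L^p$ has modulus $\varepsilon^p/(p2^p)$. Given a linear
operator $T$ on $\BB$, we write $A_n = \frac1n \sum_{i=0}^{n-1} T^i$, and we call $T$
\emph{nonexpansive} if $\|T\| \leq 1$. Throughout, $(t_k)_{k \in \NN}$ is an arbitrary
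increasing sequence of positive integers.

When $T$ is nonexpansive, the averages $A_n x$ converge, by a theorem of Garrett
Birkhoff \cite{birkhoff}. For Hilbert spaces, Jones, Ostrovskii, and Rosenblatt
\cite{jor} used Fourier analysis and a dilation theorem to make this quantitative:

\begin{theorem}
\label{jor:thm}
Every nonexpansive linear operator on a Hilbert space satisfies
\[
 \sum_k \|A_{t_{k+1}} x - A_{t_k} x\|^2 \leq 625 \|x\|^2 \quad \text{for all } x.
\]
\end{theorem}

Our subject is the following Banach space counterpart, due to Avigad and Rute
\cite[Theorem 1.3]{ar}.

\begin{theorem}
\label{ar:thm}
Suppose that $\BB$ has modulus $K\varepsilon^p$, where $p \geq 2$, and that $T$ is a
linear operator on $\BB$ for which there are $B_1, B_2 > 0$ with
$B_1 \|y\| \leq \|T^n y\| \leq B_2 \|y\|$ for all $n \geq 1$ and $y \in \BB$. Then
\[
 \sum_k \|A_{t_{k+1}} x - A_{t_k} x\|^p \leq C \|x\|^p \quad \text{for all } x \in \BB,
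\]
where $C$ depends only on $B_1$, $B_2$, $K$, and $p$.
\end{theorem}

The proof in \cite{ar} transfers the problem to the shift on $\ell^p(\BB)$ and then
follows Jones, Rosenblatt, and Wierdl \cite{jrw}. It separates long increments from
short ones, compares the averages with a dyadic martingale, proves two
almost-orthogonality estimates, and applies Pisier's martingale inequality
\cite{pisier}. Later work has treated pointwise vector-valued variation
\cite{hong:ma}, noncommutative $L^p$ spaces \cite{hlx}, and fluctuations for amenable
groups \cite{warren}, but we know of no simpler proof of Theorem~\ref{ar:thm} in the
literature.

We give a proof that needs none of these steps and relies on no outside result. It
goes through the next theorem, from which Theorem~\ref{ar:thm} follows by a change of
norm.

\begin{theorem}
\label{nonexpansive:thm}
Suppose that $\BB$ has modulus $K\varepsilon^p$, where $p \geq 2$, and that $T$ is a
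nonexpansive linear operator on $\BB$. Then
\[
 \sum_k \|A_{t_{k+1}} x - A_{t_k} x\|^p \leq \frac{5}{K} \|x\|^p
 \quad \text{for all } x \in \BB.
\]
\end{theorem}

\noindent Whether such an inequality holds for nonexpansive operators was asked in
\cite[Section 7]{ar}. In a Hilbert space, we recover Theorem~\ref{jor:thm} with $40$
in place of $625$.

The idea is to keep track of the least norm $r_n$ of a convex combination of
$x, Tx, \ldots, T^{n-1}x$. Unlike $\|A_n x\|$, this quantity is monotone in $n$, and
uniform convexity forces any two near-minimizers to be close. Minimizing the norm over
the convex hull of the whole orbit is a classical route to the mean ergodic theorem,
found in Riesz's version \cite{riesz} of Birkhoff's argument. Kohlenbach and
Leu\c{s}tean \cite{kl} made Birkhoff's argument quantitative, and the elementary facts
\eqref{convexity:eq} and \eqref{increment:eq} below appear in
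\cite[Lemmas 3.2 and 3.3]{kl}. The closest precedent for our telescoping is a lemma of
Austin, Naor, and Tessera \cite[Lemma 3.1]{ant}. They telescope $\|A_n x\|^p$ along a
geometric progression, which yields the case $t_k = 2^k$ of
Theorem~\ref{nonexpansive:thm} with another constant. What we add is a bound on
$\|A_m x\|$ in terms of the numbers $r_n$ whose error term telescopes along
\emph{every} sequence $(t_k)$.

Section~\ref{variational:section} derives Theorems~\ref{ar:thm}
and~\ref{nonexpansive:thm} from this bound, and Section~\ref{lemma:section} proves it.
Section~\ref{comments:section}, on which the proofs do not depend, discusses
fluctuations and shows that power boundedness from above is not enough by itself.

\section{The variational inequality}
\label{variational:section}

Let $\BB$ have modulus $K\varepsilon^p$, where $p \geq 2$. We use this hypothesis in
the form
\begin{equation}
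\label{convexity:eq}
 K \|u - v\|^p \leq \max(\|u\|, \|v\|) - \Big\| \frac{u+v}{2} \Big\|
 \qquad \text{whenever } \|u\|, \|v\| \leq 1.
\end{equation}
This is trivial if $u = v$. Otherwise, put $M = \max(\|u\|,\|v\|) \leq 1$ and apply
the definition to $u/M$ and $v/M$. It shows that the right-hand side is at least
$K M^{1-p} \|u-v\|^p$, and $M^{1-p} \geq 1$.

Fix a nonexpansive linear operator $T$ and a unit vector $x$. Let $\cP_n$ be the set
of convex combinations of $I, T, \ldots, T^{n-1}$, and define
\[
 r_n = \min_{P \in \cP_n} \|Px\|, \qquad R_n = \frac{r_1 + \cdots + r_n}{n}.
\]
The minimum exists by compactness. The sets $\cP_n$ increase, so
$1 = r_1 \geq r_2 \geq \cdots \geq 0$ and $r_n \leq R_n \leq 1$. Everything will
follow from an estimate for a single increment.

\begin{theorem}
\label{increment:thm}
For $1 \leq n < N$,
\[
 K \|A_N x - A_n x\|^p \leq (r_n + 4R_n) - (r_N + 4R_N).
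\]
\end{theorem}

We need one lemma, whose proof is in the next section.

\begin{lemma}
\label{main:lemma}
For all $m, n \geq 1$,
\[
 \|A_m x\| \leq r_n + \frac{4n}{m} (R_n - r_n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{increment:thm}]
Put $m = N - n$, $\theta = m/N$, $u = A_n x$, and $v = T^n A_m x$. Then
$\|u\|, \|v\| \leq 1$ and $A_N x = (1-\theta) u + \theta v$, so
\begin{equation}
\label{increment:eq}
 A_N x - A_n x = \theta (v - u).
\end{equation}
Apply Lemma~\ref{main:lemma} to $A_n x$ and to $A_m x$. Since $\|v\| \leq \|A_m x\|$,
and since $1$ and $n/m$ are both at most $1/\theta$, we get
\[
 \max(\|u\|, \|v\|) \leq r_n + \frac{4}{\theta} (R_n - r_n).
\]
On the other hand, $(A_n + T^n A_m)/2 \in \cP_N$, so $\|(u+v)/2\| \geq r_N$. Now
\eqref{convexity:eq}, \eqref{increment:eq}, and $\theta^p \leq \theta^2 \leq 1$ give
\begin{align*}
 K \|A_N x - A_n x\|^p
 & \leq \theta^2 \Big( r_n - r_N + \frac{4}{\theta} (R_n - r_n) \Big) \\
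 & \leq r_n - r_N + 4 \theta (R_n - r_n).
\end{align*}
Finally, $r_i \leq r_n$ for $i > n$, so $R_N \leq (1-\theta) R_n + \theta r_n$. In
other words, $\theta (R_n - r_n) \leq R_n - R_N$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexpansive:thm}]
By homogeneity we may assume $\|x\| = 1$. Apply Theorem~\ref{increment:thm} with
$n = t_k$ and $N = t_{k+1}$, and sum over $k$. The right-hand sides telescope, and
$0 \leq r_n + 4R_n \leq 5$ for every $n$.
\end{proof}

To reach the theorem of Avigad and Rute, we use the standard renorming that makes a
power bounded operator nonexpansive.

\begin{proof}[Proof of Theorem~\ref{ar:thm}]
Let $T$ be as in that theorem, and put $|y| = \sup_{n \geq 1} \|T^n y\|$. This is a
norm, with $B_1 \|y\| \leq |y| \leq B_2 \|y\|$ and $|Ty| \leq |y|$. Suppose that
$|u|, |v| \leq 1$ and $|u - v| \geq \varepsilon$. For each $n \geq 1$ we have
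$\|T^n u\|, \|T^n v\| \leq 1$ and $\|T^n u - T^n v\| \geq (B_1/B_2) \varepsilon$, and
hence
\[
 \Big\| T^n \Big( \frac{u+v}{2} \Big) \Big\| \leq 1 - K (B_1/B_2)^p \varepsilon^p.
\]
Taking the supremum over $n$ shows that $(\BB, |\cdot|)$ has modulus
$K (B_1/B_2)^p \varepsilon^p$. Theorem~\ref{nonexpansive:thm}, applied in this norm,
gives
\[
 B_1^p \sum_k \|A_{t_{k+1}} x - A_{t_k} x\|^p
 \leq \sum_k |A_{t_{k+1}} x - A_{t_k} x|^p
 \leq \frac{5}{K} \Big( \frac{B_2}{B_1} \Big)^p B_2^p \|x\|^p.
\]
So we can take $C = 5K^{-1} (B_2/B_1)^{2p}$.
\end{proof}

\section{The main lemma}
\label{lemma:section}

Once more $T$ is nonexpansive and $\|x\| = 1$. Uniform convexity plays no part in this
section. The point is that, by giving up $s$ terms of an ergodic sum, we can replace
the vector being summed by its image under any element of $\cP_s$. We do this for
$s = 2, 4, 8, \ldots$ in turn.

\begin{mainlemma}
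For all $m, n \geq 1$,
\[
 \|A_m x\| \leq r_n + \frac{4n}{m} (R_n - r_n).
\]
\end{mainlemma}

\begin{proof}
Write $S_l = \sum_{i=0}^{l-1} T^i$, with $S_0 = 0$. If $0 \leq i < s \leq l$, then
$S_l - S_{l-s} T^i$ is a sum of $s$ powers of $T$, and so has norm at most $s$. Taking
convex combinations over $i$, we obtain
\begin{equation}
\label{trade:eq}
 \|S_l y\| \leq s \|y\| + \|S_{l-s} P y\|
 \qquad \text{for } y \in \BB, \ P \in \cP_s, \ l \geq s.
\end{equation}

For each $j \geq 1$, choose $P_j \in \cP_{2^j}$ with $\|P_j x\| = r_{2^j}$. Put
$y_0 = x$ and $y_j = P_j y_{j-1}$. The operators $P_j$ commute and are nonexpansive,
so
\[
 \|y_j\| = \|P_1 \cdots P_{j-1} (P_j x)\| \leq r_{2^j},
\]
and also $\|y_0\| = r_1$. Write $m = (2 + 4 + \cdots + 2^J) + m'$, with $J \geq 0$ and
$0 \leq m' < 2^{J+1}$. Starting from $l = m$, apply \eqref{trade:eq} with $s = 2^j$,
$P = P_j$, and $y = y_{j-1}$, for $j = 1, \ldots, J$. Since
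$\|S_{m'} y_J\| \leq m' \|y_J\|$, the result is
\[
 \|S_m x\| \leq \sum_{j=0}^{J-1} 2^{j+1} r_{2^j} + m' r_{2^J}.
\]
The right-hand side is the sum of the first $m$ terms of the sequence
\[
 r_1, r_1, \ r_2, r_2, r_2, r_2, \ r_4, \ldots,
\]
in which $r_{2^j}$ is listed $2^{j+1}$ times. The copies of $r_{2^j}$ occupy positions
$i \leq 2 + \cdots + 2^{j+1} < 4 \cdot 2^j$, so the $i$th term is at most
$r_{\lceil i/4 \rceil}$. Therefore
\[
 \|S_m x\| - m r_n \leq \sum_{i=1}^m (r_{\lceil i/4 \rceil} - r_n)
 \leq 4 \sum_{h=1}^n (r_h - r_n) = 4n (R_n - r_n).
\]
The second inequality holds because each index $h = \lceil i/4 \rceil$ occurs at most
four times, and $r_h - r_n$ is nonnegative for $h \leq n$ and nonpositive for $h > n$.
Now divide by $m$.
\end{proof}

This completes the proofs of Theorems~\ref{ar:thm} and~\ref{nonexpansive:thm}.

\section{Comments and questions}
\label{comments:section}

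The argument in \cite{ar} gives a constant proportional to $(B_2/B_1)^p$, and ours can
be made to do the same. Let $|\cdot|$ be the norm in the proof of
Theorem~\ref{ar:thm}, and let $|u|, |v| \leq 1$. Applying \eqref{convexity:eq} to
$T^n u$ and $T^n v$ for every $n \geq 1$ gives
\[
 K B_1^p \|u - v\|^p \leq \max(|u|, |v|) - |(u+v)/2|.
\]
Take $|x| = 1$, define $r_n$ using $|\cdot|$, and use this inequality in place of
\eqref{convexity:eq} in the proof of Theorem~\ref{increment:thm}. The sum in
Theorem~\ref{ar:thm} is then at most $5/(K B_1^p)$, which yields
$C = 5K^{-1}(B_2/B_1)^p$.

Suppose that $i_1 \leq j_1 \leq \cdots \leq i_d \leq j_d$ and that
$\|A_{j_h} x - A_{i_h} x\| \geq \varepsilon$ for each $h$; that is, the averages make
$d$ \emph{$\varepsilon$-fluctuations}. Put $\rho = \|x\|/\varepsilon$. For
nonexpansive $T$, Avigad and Rute \cite[Theorem 1.4]{ar} showed that
$d = O(\rho^{p+1} \log \rho)$, and asked for a better bound.
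Theorem~\ref{nonexpansive:thm} gives $d \leq 5\rho^p/K$, and their examples
\cite[Section 6]{ar} show that the order $\rho^p$ is optimal.

They also asked whether Theorem~\ref{ar:thm} extends to all power bounded operators.
It does not, even if the exponent is raised. This follows from the familiar device of
taking a multiplier on a conditional basis, used for instance by Baillon and
Cl\'ement \cite{bc}.

\begin{proposition}
For each $q \geq 2$ there is an operator $T$ on a Hilbert space, with
$\sup_n \|T^n\| < \infty$, such that $\sum_k \|A_{2^{k+1}} x - A_{2^k} x\|^q$ is
unbounded on the unit ball.
\end{proposition}

\begin{proof}
Choose $\alpha \in (0,1)$ with $q(1-\alpha) < 2$. By a theorem of Babenko
\cite{babenko}, the partial sum operators of Fourier series are uniformly bounded on
$L^2([-\pi,\pi], |t|^\alpha \, dt)$, say by $L$. Let $\HH$ be the closed span in this
space of the functions $e_k(t) = e^{ikt}$, $k \geq 1$, which all have the same norm.
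The coordinate projection $Q_k$ of $\HH$ onto the span of $e_1, \ldots, e_k$ has norm
at most $L$. Put $\lambda_k = 1 - 2^{-k}$ and $T e_k = \lambda_k e_k$. Then
$T^n = I - \sum_{k \geq 1} (\lambda_{k+1}^n - \lambda_k^n) Q_k$, so
$\|T^n\| \leq 1 + L$.

Let $x = e_1 + \cdots + e_N$. Since $|x(t)| \leq \min(N, \pi/|t|)$, we have
$\|x\|^2 = O(N^{1-\alpha})$, and so $\|x\|^q = o(N)$. For $1 \leq k \leq N$, the
coefficient of $e_k$ in $A_{2^k} x - A_{2^{k+1}} x$ is
$\frac12 (1 - \lambda_k^{2^k})^2 \geq \frac18$. This vector therefore has norm at
least $\|e_1\|/(16L)$, and the sum in question is at least a constant multiple of $N$.
\end{proof}

We end with two questions.
\begin{itemize}
 \item What is the smallest absolute constant that can replace $5$ in
 Theorem~\ref{nonexpansive:thm}?
 \item The martingale method also gives pointwise inequalities for $\BB$-valued
 functions \cite[Section 3]{ar}, whereas our argument concerns norms only. Do those
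 inequalities have a telescoping proof?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ant}
Tim Austin, Assaf Naor, and Romain Tessera.
\newblock Sharp quantitative nonembeddability of the Heisenberg group into
superreflexive Banach spaces.
\newblock {\em Groups Geom. Dyn.}, 7(3):497--522, 2013. arXiv:1007.4238.

\bibitem{ar}
Jeremy Avigad and Jason Rute.
\newblock Oscillation and the mean ergodic theorem for uniformly convex Banach spaces.
\newblock {\em Ergodic Theory Dynam. Systems}, 35(4):1009--1027, 2015.
arXiv:1203.4124.

\bibitem{babenko}
K.~I. Babenko.
\newblock On conjugate functions (Russian).
\newblock {\em Dokl. Akad. Nauk SSSR}, 62:157--160, 1948.

\bibitem{bc}
J.-B. Baillon and Ph. Cl\'ement.
\newblock Examples of unbounded imaginary powers of operators.
\newblock {\em J. Funct. Anal.}, 100(2):419--434, 1991.

\bibitem{birkhoff}
Garrett Birkhoff.
\newblock The mean ergodic theorem.
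\newblock {\em Duke Math. J.}, 5(1):19--20, 1939.

\bibitem{hlx}
Guixiang Hong, Wei Liu, and Bang Xu.
\newblock Quantitative mean ergodic inequalities: power bounded operators acting on
one single noncommutative $L_p$ space.
\newblock arXiv:2301.00186.

\bibitem{hong:ma}
Guixiang Hong and Tao Ma.
\newblock Vector valued $q$-variation for differential operators and semigroups I.
\newblock arXiv:1411.1251.

\bibitem{jor}
Roger~L. Jones, Iosif~V. Ostrovskii, and Joseph~M. Rosenblatt.
\newblock Square functions in ergodic theory.
\newblock {\em Ergodic Theory Dynam. Systems}, 16(2):267--305, 1996.

\bibitem{jrw}
Roger~L. Jones, Joseph~M. Rosenblatt, and M\'at\'e Wierdl.
\newblock Oscillation in ergodic theory: higher dimensional results.
\newblock {\em Israel J. Math.}, 135:1--27, 2003.

\bibitem{kl}
Ulrich Kohlenbach and Lauren\c{t}iu Leu\c{s}tean.
\newblock A quantitative mean ergodic theorem for uniformly convex Banach spaces.
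\newblock {\em Ergodic Theory Dynam. Systems}, 29(6):1907--1915, 2009.
arXiv:0804.3844.

\bibitem{pisier}
Gilles Pisier.
\newblock Martingales with values in uniformly convex spaces.
\newblock {\em Israel J. Math.}, 20(3--4):326--350, 1975.

\bibitem{riesz}
Frederick Riesz.
\newblock Another proof of the mean ergodic theorem.
\newblock {\em Acta Sci. Math. (Szeged)}, 10:75--76, 1941.

\bibitem{warren}
Andrew Warren.
\newblock Fluctuation bounds for ergodic averages of amenable groups.
\newblock arXiv:2107.02403.

\end{thebibliography}

\end{document}
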